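\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\hU}{\widehat U}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\large\bf A variance proof of the spectral estimates for Ruelle operators\\ of Axiom A flows}

\bigskip

{\footnotesize
\noindent
{\bf Abstract.} We give a short proof of Stoyanov's Dolgopyat-type estimate for the Ruelle transfer
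operators of an Axiom A flow on a basic set, in any dimension and for every Lipschitz potential.
The $L^2$ mass lost under a twisted transfer operator is a variance over inverse branches.
Non-integrability bounds this variance from below, and it follows that a fixed power of the operator
is a strict contraction in one explicit norm. The proof uses no Dolgopyat operators, cones of
majorants, cut-off functions or auxiliary metric.
\par}

\section{Introduction}

\subsection{Setting and main result}

Let $\Lambda$ be a basic set of a $C^2$ Axiom A flow $\phi_t$ on a complete $C^2$ Riemannian manifold
$M$ with distance $d$. A Markov family of rectangles $R_i=[U_i,S_i]$ reduces the flow on $\Lambda$ to
an expanding map $\sigma$ of $U=\bigcup_i U_i$ and a return time $\tau$ (see section 2). We write
$\hU$ for the dense set of points of $U$ whose orbits avoid the boundaries of the rectangles. The
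Ruelle operator with potential $g$ is
\[
L_gh(x)=\sum_{\sigma y=x}e^{g(y)}h(y),\qquad x\in\hU .
\]
For a real Lipschitz function $f$ on $\hU$, the number $P=P_f$ is determined by requiring that
$f-P\tau$ have zero pressure. For $b\neq0$ put $\|h\|_{\Lip,b}=\|h\|_0+\Lip(h)/|b|$, where
$\|\cdot\|_0$ is the supremum norm.

For $z\in\Lambda$ consider the unstable Bowen balls
\[
B^u_T(z,\delta)=\{y\in W^u_\loc(z): d(\phi_tz,\phi_ty)\le\delta\ \text{ for }0\le t\le T\}.
\]
Following \cite{St}, the flow has \emph{regular distortion along unstable manifolds} over $\Lambda$
if the following two properties hold for some $\ep_0>0$, uniformly in $z\in\Lambda$ and $T>0$.
\begin{itemize}
\item[(a)] Given $0<\delta\le\ep\le\ep_0$, some $R=R(\delta,\ep)$ satisfies
\[
\diam(\Lambda\cap B^u_T(z,\ep))\le R\,\diam(\Lambda\cap B^u_T(z,\delta)).
\]
\item[(b)] Given $0<\ep\le\ep_0$ and $0<\rho<1$, some $\delta\in(0,\ep]$ satisfies
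\[
\diam(\Lambda\cap B^u_T(z,\delta))\le\rho\,\diam(\Lambda\cap B^u_T(z,\ep)).
\]
\end{itemize}

The purpose of this paper is to give a simpler proof of the main theorem of Stoyanov \cite{St}.

\begin{theorem}\label{main}
Suppose that over $\Lambda$ the flow has uniformly Lipschitz local stable holonomies, has regular
distortion along unstable manifolds, and satisfies the local non-integrability condition {\rm(LNIC)}.
Let $f$ be a real Lipschitz function on $\hU$ and let $\ep>0$. Then there are $\rho\in(0,1)$, $a_0>0$
and $C>0$ such that
\[
\|L^m_{f-(P_f+a+\ii b)\tau}h\|_{\Lip,b}\le C\rho^m|b|^\ep\,\|h\|_{\Lip,b}
\]
for all $|a|\le a_0$, $|b|\ge1$, $m\ge1$ and all Lipschitz $h:\hU\to\mathbb C$.
\end{theorem}

In the terminology of \cite{St}, the operators related to $f$ are \emph{eventually contracting}. The
condition (LNIC) is stated in section 2, in the form in which it is used in \cite{St}. Its printed
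wording there differs in one subscript, and we show in section 6 that the theorem would be false if
that wording were taken literally.

Estimates of this type originate with Dolgopyat \cite{D}, and Naud \cite{N} adapted them to Cantor
sets. They yield exponential mixing and exponential error terms in the counting of closed orbits; see
\cite{D,PS,St}. Later work covers frame flows \cite{SW,CS}, conformal iterated function systems
\cite{ARW}, three-dimensional Anosov flows \cite{TZ}, and contact Anosov flows without the regularity
assumptions above \cite{St2}. These papers build on Dolgopyat's scheme, and we know of no proof of
Theorem \ref{main} that avoids it.

Section 2 collects the standard facts that we use. Section 3 derives a non-concentration property from
regular distortion, and section 4 derives a variance bound from (LNIC). The two are combined in
section 5 to prove Theorem \ref{main}. No result of \cite{St} is assumed.

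\subsection{Comments on the proof}

In Dolgopyat's scheme, $h$ is dominated pointwise by a function from a cone of positive functions.
A case analysis finds places where two chosen inverse branches partly cancel. These places are recorded
by cut-off functions, which define a family of positive operators depending on $b$. One then proves
that these operators preserve the cone, dominate the twisted operator and contract $L^2$. In \cite{St}
this also requires a new metric on $U$, two nested families of cylinders, and a separate pair of
inverse branches for each of several directions.

We use all inverse branches at once. After normalization, the value $g(x)$ of the $N$th iterate of $h$
is the mean of the numbers $e^{-\ii b\tau_w(x)}h(v_wx)$ over the inverse branches $v_w$. The integral
of their variance is exactly $\|h\|_2^2-\|g\|_2^2$. Compare two points $x,x'$ at distance about
$1/|b|$. Each $h\circ v_w$ takes nearly the same value at both, whereas the change of the phase
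$b\tau_w$ depends substantially on $w$. So the variances at $x$ and $x'$ cannot both be small compared
with $|g(x)|^2$. Integration gives
\begin{equation}\label{idea}
\|g\|_2^2\le K\big(\|h\|_2^2-\|g\|_2^2+\gamma^{-2N}\|Gh\|_2^2\big),
\end{equation}
where $\gamma>1$ and $|b|\,Gh(x)$ is the Lipschitz constant of $h$ at the point $x$. The constant $K$
depends on neither $N$ nor $b$. Hence for large $N$ the Lasota--Yorke inequality turns \eqref{idea}
into a contraction of the norm $\|h\|_2+\gamma^{-N}\|Gh\|_2$.

Several ingredients come from earlier work. The passage through $L^2$ of the Gibbs measure, and the
relation between return times and temporal distances, are as in \cite{D}. The closest precedent for our
argument is due to Dyatlov and Jin \cite{DJ}. They replaced Dolgopyat operators by the variance identity
in Hilbert space to prove a fractal uncertainty principle for regular subsets of the line, by an
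induction on scales with supremum norms on intervals. The function $Gh$ is a pointwise gradient in the
sense of Haj\l asz \cite{H}. Norms combining $L^2$ with a rescaled Sobolev norm are familiar for smooth
twisted operators; see \cite{T,CF}. Lemma \ref{diam} is \cite[Proposition 3.3]{St}, for which we include
a proof. The idea of treating finitely many directions in turn with the help of Baire's theorem comes
from \cite[Lemma 4.4]{St}. What we believe to be new is the inequality \eqref{idea}, with the resulting
contraction, and the direction-free consequence of (LNIC) in Lemma \ref{variance}.

\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. They may depend on the
flow, the Markov family and $f$, but not on $a$, $b$, $h$, or the words and points under consideration.

We use the standard local theory of basic sets \cite{B1,KH}. Let $W^s_\ep(x)$ and $W^u_\ep(x)$ be the
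strong stable and unstable manifolds of size $\ep$; the subscript $\loc$ stands for a fixed small size.
Distances in them contract at rate $C\lambda^t$, $\lambda\in(0,1)$, under $\phi_t$ and $\phi_{-t}$
respectively. For nearby $x,y\in\Lambda$, the point $\pi_y(x)=[x,y]\in\Lambda$ and the small number
$\Delta(x,y)$, called the \emph{temporal distance}, are defined by
\[
[x,y]\in W^s_\loc(x),\qquad H_y(x):=\phi_{\Delta(x,y)}[x,y]\in W^u_\loc(y).
\]
The holonomy hypothesis says that the maps $\pi_y$ are uniformly Lipschitz on the intersections of
$\Lambda$ with local weak unstable manifolds. Consequently, on $\Lambda\cap W^u_\loc(x)$ the functions
$\Delta(\cdot,y)$ are uniformly Lipschitz. The maps $H_y$ are uniformly bi-Lipschitz local
homeomorphisms into $\Lambda\cap W^u_\loc(y)$, with inverses $H_x$.

For four nearby points of $\Lambda$ set
\[
\Gamma(x,x';y,y')=\Delta(x,y)-\Delta(x',y)-\Delta(x,y')+\Delta(x',y').
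\]
The number $\Delta(x,y)$ depends only on the local strong stable leaf of $x$ and the local strong
unstable leaf of $y$. Moreover $\Delta(\phi_tx,y)=\Delta(x,y)-t$ and $\Delta(x,\phi_ty)=\Delta(x,y)+t$
for small $t$. Therefore $\Gamma$ is \emph{invariant} under the following moves: sliding $x$ or $x'$ in
its local weak stable leaf; sliding $y$ or $y'$ in its local weak unstable leaf; flowing all four points
for as long as they stay close.

Let $\exp^u_z$ be the exponential map of $W^u_\loc(z)$. A unit vector $\eta\in E^u(z)$ is
\emph{tangent to $\Lambda$} if it is a limit of vectors $\pm v_k/\|v_k\|$ with $v_k\to0$ and
$\exp^u_z(v_k)\in\Lambda$.

\medskip
\noindent
{\sc (LNIC):} {\it For some $z_0\in\Lambda$, $\ep_0>0$ and $\theta_0\in(0,1)$ the following holds. Let
$\eta$ be a unit vector tangent to $\Lambda$ at $\hat z\in\Lambda\cap W^u_{\ep_0}(z_0)$, and let
$0<\ep\le\ep_0$. Then one can find $\tilde z\in\Lambda\cap W^u_\ep(\hat z)$, distinct
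$\tilde y_1,\tilde y_2\in\Lambda\cap W^s_\ep(\tilde z)$ and $\delta,\ep'>0$ such that
\begin{equation}\label{lnic}
|\Delta(z',\pi_{\tilde y_1}(z))-\Delta(z',\pi_{\tilde y_2}(z))|\ge\delta\|v\|
\end{equation}
whenever $z\in\Lambda\cap W^u_{\ep'}(\tilde z)$, $z'=\exp^u_z(v)\in\Lambda$, $0<\|v\|\le\ep'$ and
$\langle v/\|v\|,\eta_z\rangle\ge\theta_0$. Here $\eta_z$ is obtained from $\eta$ by parallel transport
along the geodesic from $\hat z$ to $z$ in the unstable manifold.}

\medskip
Since $\Delta(z,y)=0$ for $y\in W^s_\loc(z)$, the left side of \eqref{lnic} equals
$|\Gamma(z,z';\pi_{\tilde y_1}(z),\pi_{\tilde y_2}(z))|$. Both (LNIC) and regular distortion persist
when $\ep_0$ is decreased. We fix one $\ep_0<1$ for both, much smaller than the local size.

\begin{remark}\label{reading}
In \cite{St} the range of $\hat z$ is printed as $W^u_\ep(z_0)$ instead of $W^u_{\ep_0}(z_0)$. The proof
given there uses the form above: Step $j+1$ in the proof of \cite[Lemma 4.4]{St} takes $\tilde z$ in a
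prescribed small cylinder around $\hat z$. See section 6.
\end{remark}

Next we recall the properties of a Markov family \cite{B1}. As usual, its rectangles $R_i=[U_i,S_i]$
have diameter less than $1$ and are small enough for the local constructions above. Here
$U_i\subset\Lambda\cap W^u_\loc(z_i)$ and $S_i\subset\Lambda\cap W^s_\loc(z_i)$ contain $z_i$ and are the
closures of their relative interiors. The $U_i$ are disjoint compact sets without isolated points, and
the transition matrix $A$ is irreducible. If $A_{ij}=1$, there are continuous maps
$v_{ij}:U_j\to U_i$, $\psi_{ij}:S_i\to S_j$ and $\tau_{ij}:U_j\to(0,\infty)$ with
\begin{equation}\label{markov}
\phi_{\tau_{ij}(x)}[v_{ij}x,y]=[x,\psi_{ij}y],\qquad
U_i=\bigcup_jv_{ij}(U_j),\qquad S_j=\bigcup_i\psi_{ij}(S_i).
\end{equation}
On $\hU$ the $v_{ij}$ are the inverse branches of $\sigma$, and $\tau_{ij}=\tau\circ v_{ij}$. Lipschitz
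functions extend uniquely from $\hU$ to $U$, so from now on we work on $U$.

A \emph{word} of length $|w|=n$ is a sequence $w=(i_0,\dots,i_n)$ with $A_{i_ki_{k+1}}=1$ for all $k$.
Let $\Sigma_n(j)$ be the set of words of length $n$ ending in $j$. If $u$ starts with the last letter of
$w$, then $wu$ is their concatenation, with that letter written once. We extend $v$, $\psi$, $\tau$ and
$f_{ij}=f\circ v_{ij}$ to words by
\[
v_{wu}=v_w\circ v_u,\quad \psi_{wu}=\psi_u\circ\psi_w,\quad
\tau_{wu}=\tau_w\circ v_u+\tau_u,\quad f_{wu}=f_w\circ v_u+f_u .
\]
For $w\in\Sigma_n(j)$, the set $U_w=v_w(U_j)$ is a \emph{cylinder}, and we put $d_w=\diam U_w$.

For $w=(i_0,\dots,i_n)\in\Sigma_n(j)$ and $y\in S_{i_0}$,
\begin{equation}\label{key}
\tau_w(x)+\Delta(x,\psi_wy)-\Delta(v_wx,y)\quad\text{does not depend on }x\in U_j .
\end{equation}
Indeed, by \eqref{markov} this is the time taken by the flow to carry $H_y(v_wx)\in W^u_\loc(y)$ to
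$H_{\psi_wy}(x)\in W^u_\loc(\psi_wy)$. For $n=1$ it is constant because the flow maps strong unstable
leaves to strong unstable leaves. The general case follows by adding these identities along $w$.

Take $y=z_{i_0}$, and put $y_w=\psi_w(z_{i_0})$ and $t_w=\tau_w(z_j)$. We obtain
\begin{equation}\label{branch}
\tau_w=t_w-\Delta(\cdot,y_w),\qquad \phi_{t_w}\circ v_w=H_{y_w}\qquad\text{on }U_j .
\end{equation}
Thus each $v_w$ is bi-Lipschitz, each cylinder has non-empty interior and positive diameter, and
\begin{equation}\label{contract}
d(\phi_tv_wx,\phi_tv_wx')\le C\lambda^{t_w-t}d(x,x'),\qquad t\le t_w .
\end{equation}
As $t_w\ge c|w|$, there is $\gamma>1$ with
\begin{equation}\label{lip}
\Lip(v_w)\le C\gamma^{-|w|},\qquad \Lip(\tau_w)\le C,\qquad \Lip(f_w)\le C .
\end{equation}

Finally we normalize. By the Ruelle--Perron--Frobenius theorem \cite{B2,PP}, the Ces\`aro averages of
$L^n_{f-P\tau}1$ converge uniformly to a function $h_0>0$ with $L_{f-P\tau}h_0=h_0$. By \eqref{lip} the
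functions $\log L^n_{f-P\tau}1$ are uniformly Lipschitz on each $U_j$, so $\log h_0$ is Lipschitz. Put
$p_w=e^{f_w-P\tau_w}\,(h_0\circ v_w)/h_0$. For some $c_1\in(0,1)$,
\begin{equation}\label{weights}
\sum_{w\in\Sigma_n(j)}p_w=1,\qquad p_{wu}=(p_w\circ v_u)\,p_u,\qquad
\Lip(\log p_w)\le C,\qquad p_w\ge c_1^{|w|}.
\end{equation}
The operator $\LL_{a,b}h=h_0^{-1}L_{f-(P+a+\ii b)\tau}(h_0h)$ satisfies
\[
\LL^n_{a,b}h(x)=\sum_{w\in\Sigma_n(j)}p_w(x)\,e^{-(a+\ii b)\tau_w(x)}\,h(v_wx),\qquad x\in U_j .
\]
Let $\MM=\LL_{0,0}$, and let $\nu$ be the Gibbs measure of $f-P\tau$. It is a probability measure on $U$
with $\nu(U_j)>0$ and $\int\MM h\,d\nu=\int h\,d\nu$, and distinct cylinders of equal length meet in
$\nu$-null sets \cite{B2,PP}. We write $\|\cdot\|_2$ for the norm of $L^2(\nu)$. By Jensen's inequality,
$\MM$ increases neither $\|\cdot\|_0$ nor $\|\cdot\|_2$. Since $\nu(U_w)=\int_{U_j}p_w\,d\nu$, we get
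from \eqref{weights}
\begin{equation}\label{gibbs}
\nu(U_{wu})\ge c\,c_1^{|u|}\,\nu(U_w),\qquad \nu(U_u)\ge c\,c_1^{|u|}.
\end{equation}

\section{Diameters of cylinders}

Regular distortion enters the proof only through the following statement.

\begin{lemma}\label{spread}
Let $0<r<\min_j\diam U_j$. Up to null sets, $U$ can be partitioned into finitely many cylinders $Q$ of
diameter at most $r$ such that
\[
\frac1{\nu(Q)}\int_Qd(x,x')^2\,d\nu(x')\ge c\,r^2\qquad\text{for all }x\in Q,
\]
with $c$ independent of $r$.
\end{lemma}

We first compare a cylinder with its subcylinders.

\begin{lemma}\label{diam}
There are $c>0$ and $k_0\ge1$ such that $d_{wu}\ge c\,d_w$ if $|u|=1$, and $d_{wu}\le d_w/4$ if
$|u|\ge k_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{diam}]
Let $w$ end in $j$. By \eqref{contract} there is a constant $T_0>0$ such that, with $T=t_w-T_0$,
\[
d(\phi_tv_wx,\phi_tv_wx')\le\tfrac12\ep_0\,d(x,x')\qquad\text{for }t\le T,\quad x,x'\in U_j .
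\]
Only finitely many $w$ have $T\le0$, and for these both claims follow from
$0<d_{wu}\le C\gamma^{-|u|}$. Assume $T>0$ and write $B(x,\delta)=\Lambda\cap B^u_T(v_wx,\delta)$. Then
\[
U_w\subset B(x,\ep_0/2)\subset B(x',\ep_0)\qquad\text{for all }x,x'\in U_j .
\]

For each $u$ of length $1$ starting with $j$, fix an interior point $x_u$ of $U_u$. The map $\phi_{t_w}$
sends $B(x_u,\delta)$ into the $C\delta$-neighbourhood of $H_{y_w}(x_u)$ in
$\Lambda\cap W^u_\loc(y_w)$. The inverse holonomies are uniformly Lipschitz. So for some
$\delta=\delta_0$ independent of $w$ and $u$, this neighbourhood lies in $H_{y_w}(U_u)$. By
\eqref{branch}, this means that $B(x_u,\delta_0)\subset U_{wu}$. Property (a), with
$R=R(\delta_0,\ep_0)\ge1$, now gives for every $x\in U_j$
\[
d_w\le\diam B(x,\ep_0/2)\le\diam B(x_u,\ep_0)\le R\,d_{wu}\le R\,d_w .
\]
This proves the first claim. Together with (b), it also provides a $\delta>0$, independent of $w$ and
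$x$, such that
\[
\diam B(x,\delta)\le(4R)^{-1}\diam B(x,\ep_0/2)\le d_w/4 .
\]
Choose $k_0$ so that $d_u\le\delta$ whenever $|u|\ge k_0$. For such $u$ and any $x\in U_u$ we have
$U_{wu}\subset B(x,\delta)$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
Take the cylinders $Q=U_w$ such that $d_w\le r$, while every proper initial part $w'$ of $w$ has
$d_{w'}>r$. They form a finite partition up to null sets, and $d_w\ge cr$ by Lemma \ref{diam}. Given
$x\in U_w$, some point of $U_w$ is at distance at least $d_w/2$ from $x$. That point lies in a cylinder
$U_{wu}$ with $|u|=k_0$. All of $U_{wu}$ is then at distance at least $d_w/4$ from $x$, and
$\nu(U_{wu})\ge c\,\nu(U_w)$ by \eqref{gibbs}.
\end{proof}

\section{Temporal distances}

For $x,x'\in U_j$ and a word $w$ ending in $j$, write
\[
\theta_w=\theta_w(x,x')=\tau_w(x)-\tau_w(x').
\]
The aim of this section is to show that the variance of $\theta_w$ over the inverse branches is at least
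of order $d(x,x')^2$.

\begin{lemma}[Main Lemma]\label{variance}
There are $N_0\ge1$ and $c>0$ such that for all $N\ge N_0$, all $j$ and all $x,x'\in U_j$,
\[
\sum_{w,w'\in\Sigma_N(j)}p_w(x)\,p_{w'}(x)\,|\theta_w-\theta_{w'}|^2\ge c\,d(x,x')^2 .
\]
\end{lemma}

The first step removes the directions from (LNIC).

\begin{lemma}\label{local}
There are a non-empty open set $V\subset\Lambda\cap W^u_{\ep_0}(z_0)$ and $\delta>0$ such that for all
$x,x'\in V$,
\begin{equation}\label{sep}
|\Gamma(x,x';y,y')|\ge\delta\,d(x,x')
\end{equation}
for some $y,y'\in\Lambda\cap W^s_{\ep_0}(x)$.
\end{lemma}

\begin{proof}
Identify a small neighbourhood of $z_0$ in $W^u_{\ep_0}(z_0)$ with an open subset of $\R^n$, by a $C^1$
chart that is isometric at $z_0$. Let $X$ be the part of $\Lambda$ in this neighbourhood; it is locally
compact. The \emph{direction} of a pair of distinct points $x,x'\in X$ is
$(x'-x)/|x'-x|\in\mathbb S^{n-1}$. For $B\subset\mathbb S^{n-1}$, call a non-empty open set $V\subset X$
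\emph{$B$-good} if the conclusion of the lemma holds, with some $\delta>0$, for all pairs in $V$ whose
direction lies in $B$.

If the neighbourhood is small, the metric is nearly Euclidean, parallel transport is nearly the
identity, and $(\exp^u_x)^{-1}(x')$ equals $x'-x$ up to a small relative error. Since $\theta_0<1$, there
is therefore an $\alpha>0$ for which (LNIC) has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose $x_k\to\hat z$ in $X$ and the directions of the pairs $(\hat z,x_k)$ tend to $\xi$.
Then every neighbourhood of $\hat z$ in $X$ contains a set that is good for
$\{\xi':|\xi'-\xi|\le\alpha\}$.
\end{itemize}
Indeed, apply (LNIC) with $\eta$ proportional to $\xi$ and with $\ep$ small. A small neighbourhood of
$\tilde z$ is then good, with $y=\pi_{\tilde y_1}(x)$ and $y'=\pi_{\tilde y_2}(x)$.

Let $B\subset\mathbb S^{n-1}$ be open and of diameter at most $\alpha$. We claim that every non-empty
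open $V\subset X$ contains a $B$-good set. If some non-empty open subset of $V$ contains no pair with
direction in $B$, that subset is $B$-good. Otherwise each of the open sets
\[
O_k=\{x\in V:\text{some }x'\in V\text{ with }0<|x'-x|<1/k\text{ makes the direction of }(x,x')\text{ lie in }B\}
\]
is dense in $V$. By Baire's theorem they have a common point $\hat z$. Passing to a subsequence, we get
the hypothesis of $(*)$ with some $\xi\in\overline B$, and the claim follows.

Cover the sphere by finitely many such sets $B_1,\dots,B_l$. By the claim there are sets
$V_1\supset\dots\supset V_l$ such that $V_i$ is $B_i$-good. Take $V=V_l$ and the smallest of the
constants $\delta$.
\end{proof}

The second step spreads this property over the whole Markov family.

\begin{lemma}\label{global}
There is $\delta>0$ such that for all $j$ and all $x,x'\in U_j$, the inequality \eqref{sep} holds for
some $y,y'\in S_j$.
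\end{lemma}

\begin{proof}
Fix an interior point $q$ of $R_1$. It has a neighbourhood $O$ in $\Lambda$ that consists of points
$\phi_s[\xi,\zeta]$ with $\xi\in U_1$, $\zeta\in S_1$ and $|s|$ small. Such a point has $\xi$ in its
local weak stable leaf and $\zeta$ in its local weak unstable leaf.

By transitivity and the local product structure, the set $V$ of Lemma \ref{local} contains a point $x_*$
with dense forward orbit. Choose a large $t$ with $\phi_tx_*$ close to $q$, and then a small open
neighbourhood $V'\subset V$ of $x_*$. We can arrange that the orbits of the points of $V'$ stay close
together up to time $t$, and that $\phi_t(\Lambda\cap W^s_{\ep_0}(x))\subset O$ for all $x\in V'$. The
map $F=H_{z_1}\circ\phi_t$ is bi-Lipschitz from $V'$ onto an open subset of $U_1$. Take the four points
in \eqref{sep} with $x,x'\in V'$ and flow them for time $t$. Then slide the first two to $U_1$ and the
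last two to $S_1$. As $\Gamma$ is invariant under these moves, the assertion holds, with a smaller
$\delta$, for all pairs in $F(V')$.

Since $A$ is irreducible, for each $j$ the open set $F(V')$ contains a cylinder $U_u$ with $u$ ending in
$j$. By \eqref{key},
\[
\Gamma(x,x';\psi_uy,\psi_uy')=\Gamma(v_ux,v_ux';y,y'),\qquad x,x'\in U_j,\quad y,y'\in S_1 .
\]
The finitely many maps $v_u$ used here are bi-Lipschitz, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
Given $x,x'\in U_j$, take $y,y'\in S_j$ from Lemma \ref{global}. By \eqref{markov}, for any $N_0$ we can
write $y=\psi_u(\bar y)$ with $u\in\Sigma_{N_0}(j)$. For every word $w=\bar wu$, \eqref{key} gives
\[
\theta_w+\Delta(x,y)-\Delta(x',y)
=\big[\tau_{\bar w}(v_ux)-\tau_{\bar w}(v_ux')\big]+\big[\Delta(v_ux,\bar y)-\Delta(v_ux',\bar y)\big].
\]
By \eqref{lip}, the right side is at most $C\gamma^{-N_0}d(x,x')$ in modulus. Fix $N_0$ with
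$C\gamma^{-N_0}\le\delta/4$, and let $u'$ be chosen for $y'$ as $u$ was for $y$. Then \eqref{sep} yields
\[
|\theta_w-\theta_{w'}|\ge\tfrac12\delta\,d(x,x')
\]
whenever $w$ ends with $u$ and $w'$ ends with $u'$. By \eqref{weights}, such pairs in $\Sigma_N(j)$ have
total weight $p_u(x)\,p_{u'}(x)\ge c_1^{2N_0}$.
\end{proof}

\section{A contracting norm}

In this section $|a|\le1$, $|b|\ge1$ and $\bar\tau=\max_{i,j}\|\tau_{ij}\|_0$. For a Lipschitz function
$h$ on $U$ define
\[
Gh(x)=\frac1{|b|}\,\sup_{x'\in U_j\setminus\{x\}}\frac{|h(x)-h(x')|}{d(x,x')},\qquad x\in U_j .
\]
This function is bounded and lower semicontinuous. We deduce Theorem \ref{main} from the following
result.

\begin{theorem}\label{contraction}
There are $N\ge1$, $\kappa\in(0,1)$ and $a_1\in(0,1]$ such that the norm
$\tn h=\|h\|_2+\gamma^{-N}\|Gh\|_2$ satisfies
\[
\tn{\LL^N_{a,b}h}\le\kappa\,\tn h
\]
for all $|a|\le a_1$, $|b|\ge1$ and all Lipschitz $h$.
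\end{theorem}

We need the Lasota--Yorke inequality in a pointwise form.

\begin{lemma}\label{LY}
For all $n\ge0$,
\[
|\LL^n_{a,b}h|\le e^{\bar\tau|a|n}\MM^n|h|,\qquad
G(\LL^n_{a,b}h)\le Ce^{\bar\tau|a|n}\MM^n\big(|h|+\gamma^{-n}Gh\big).
\]
\end{lemma}

\begin{proof}
Put $q_w=p_we^{-(a+\ii b)\tau_w}$. Then $|q_w|\le e^{\bar\tau|a|n}p_w$, which gives the first bound. By
\eqref{lip} and \eqref{weights}, we have $|q_w(x')|\le C|q_w(x)|$ and
$|q_w(x)-q_w(x')|\le C|b|\,d(x,x')\,|q_w(x)|$. Hence
\begin{align*}
|q_w(x)h(v_wx)-q_w(x')h(v_wx')|
&\le|q_w(x)-q_w(x')|\,|h(v_wx)|+|q_w(x')|\,|h(v_wx)-h(v_wx')|\\
&\le C|b|\,d(x,x')\,|q_w(x)|\,\big(|h|+\gamma^{-n}Gh\big)(v_wx).
\end{align*}
Summing over $w$ gives the second bound.
\end{proof}

The next lemma contains all the cancellation.

\begin{lemma}\label{loss}
There is $\kappa_1<1$ such that for all $N\ge N_0$, $|b|\ge1$ and all Lipschitz $h$,
\[
\|\LL^N_{0,b}h\|_2\le\kappa_1\big(\|h\|_2+\gamma^{-N}\|Gh\|_2\big).
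\]
\end{lemma}

\begin{proof}
No constant in this proof depends on $N$. Let $g=\LL^N_{0,b}h$. For $x\in U_j$ and $w\in\Sigma_N(j)$ put
\[
e_w(x)=e^{-\ii b\tau_w(x)}h(v_wx)-g(x),\qquad E(x)=\sum_wp_w(x)\,|e_w(x)|^2 .
\]
Since $g(x)$ is the mean of the numbers $e^{-\ii b\tau_w(x)}h(v_wx)$ with weights $p_w(x)$, we have
$E=\MM^N|h|^2-|g|^2$. Thus
\begin{equation}\label{energy}
\int E\,d\nu=\|h\|_2^2-\|g\|_2^2 .
\end{equation}

Fix $0<r_0<\min_j\diam U_j$ with $r_0\sup_w\Lip(\tau_w)\le1$, and set $r=r_0/|b|$. Let $x,x'\in U_j$
satisfy $d(x,x')\le r$. We estimate the numbers
\[
Z_w=|e^{\ii b\theta_w}g(x)-g(x')|
\]
from both sides.

Since $|b\theta_w|\le1$ for all $w$,
\[
Z_w+Z_{w'}\ge|g(x)|\,|e^{\ii b\theta_w}-e^{\ii b\theta_{w'}}|\ge\tfrac12|g(x)|\,|b|\,|\theta_w-\theta_{w'}| .
\]
Square this and average with the weights $p_w(x)p_{w'}(x)$. Lemma \ref{variance} gives
\[
\sum_wp_w(x)Z_w^2\ge c\,b^2d(x,x')^2\,|g(x)|^2 .
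\]

On the other hand, $h\circ v_w=e^{\ii b\tau_w}(g+e_w)$, so
\begin{align*}
Z_w&\le|e_w(x)|+|e_w(x')|+|h(v_wx)-h(v_wx')|\\
&\le|e_w(x)|+|e_w(x')|+C\gamma^{-N}Gh(v_wx).
\end{align*}
Square this, average with the weights $p_w(x)$, and use $p_w(x)\le Cp_w(x')$ in the middle term. The two
estimates together give
\[
b^2d(x,x')^2\,|g(x)|^2\le C\Big(E(x)+E(x')+\gamma^{-2N}\MM^N\big((Gh)^2\big)(x)\Big).
\]

Now take the partition of Lemma \ref{spread} at scale $r$. Integrate the last inequality over each
$Q\times Q$ against $\nu\times\nu/\nu(Q)$, and sum over $Q$. The left side becomes at least
$c\,b^2r^2\|g\|_2^2=c\,r_0^2\|g\|_2^2$. By \eqref{energy} and the invariance of $\nu$ under $\MM$, we
obtain
\[
\|g\|_2^2\le K\big(\|h\|_2^2-\|g\|_2^2+\gamma^{-2N}\|Gh\|_2^2\big),
\]
with $K$ independent of $N$, $b$ and $h$. The lemma follows with $\kappa_1^2=K/(K+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}]
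We have $|\LL^N_{a,b}h-\LL^N_{0,b}h|\le(e^{\bar\tau|a|N}-1)\MM^N|h|$. So for $N\ge N_0$, Lemmas \ref{LY}
and \ref{loss} give
\[
\tn{\LL^N_{a,b}h}\le\Big(\kappa_1+\big(e^{\bar\tau|a|N}-1\big)+C\gamma^{-N}e^{\bar\tau|a|N}\Big)\tn h .
\]
Choose $N$ with $\kappa_1+C\gamma^{-N}<1$, and then choose $a_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
From now on $N$ is fixed and $|a|\le a_1$. We may assume $\ep\le1$. The $U_j$ are at positive distance
from each other, so the norm $\|h\|_{(b)}=\|h\|_0+\|Gh\|_0$ is equivalent to $\|h\|_{\Lip,b}$, uniformly
in $|b|\ge1$. Multiplication by $h_0^{\pm1}$ is uniformly bounded in these norms. It therefore suffices
to estimate $h_m=\LL^m_{a,b}h$ when $\|h\|_{(b)}\le1$. By Theorem \ref{contraction} and Lemma \ref{LY},
\begin{equation}\label{two}
\|h_m\|_2\le C\kappa^{m/N},\qquad \|h_m\|_{(b)}\le Ce^{\bar\tau|a|m}.
\end{equation}

For any $k$, each $x\in U$ lies in a cylinder $U_u$ of length $k$. Compare $h_m(x)$ with the mean of
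$h_m$ over $U_u$. By \eqref{gibbs} and \eqref{two},
\[
|h_m(x)|\le\nu(U_u)^{-1/2}\|h_m\|_2+|b|\,d_u\|Gh_m\|_0
\le Cc_1^{-k/2}\kappa^{m/N}+C|b|\gamma^{-k}e^{\bar\tau|a|m}.
\]
Take $k=\lfloor\beta m\rfloor$, where $\beta>0$ is so small that $c_1^{-\beta/2}\kappa^{1/N}<1$. This
gives $\|h_m\|_0\le C|b|e^{\bar\tau|a|m}\rho_1^m$ for a constant $\rho_1<1$.

Next apply Lemma \ref{LY} to $h_m=\LL^{m-n}_{a,b}h_n$ with $n=\lfloor m/2\rfloor$. For a constant
$\rho_2<1$ we get
\[
\|h_m\|_{(b)}\le Ce^{\bar\tau|a|(m-n)}\big(\|h_n\|_0+\gamma^{-(m-n)}\|h_n\|_{(b)}\big)
\le C|b|e^{\bar\tau|a|m}\rho_2^m .
\]
The geometric mean of this bound and the second bound in \eqref{two}, with weights $\ep$ and $1-\ep$, is
\[
\|h_m\|_{(b)}\le C|b|^\ep\big(e^{\bar\tau|a|}\rho_2^{\ep}\big)^m .
\]
It remains to choose $a_0\in(0,a_1]$ with $\rho=e^{\bar\tau a_0}\rho_2^\ep<1$.
\end{proof}

\section{On the wording of the non-integrability condition}

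This section explains Remark \ref{reading} and is not used in the proof of Theorem \ref{main}. Suppose
that (LNIC) were required only for $\hat z\in W^u_\ep(z_0)$. Then $\tilde z$ could be taken near $z_0$
rather than near $\hat z$, and \eqref{lnic} could hold vacuously, as in the following example.

On $\R^2$ let $J$ be the rotation by $\pi/2$, and put
\[
g_1(x)=\tfrac1{100}Jx,\qquad g_2(x_1,x_2)=(1,0)+\tfrac1{100}\big(x_1+x_2,\ \tfrac1{20}x_2\big).
\]
The attractor $Y=g_1(Y)\cup g_2(Y)$ is a Cantor set in the disc $|x|\le1.1$. It contains $(0,0)$,
$(1,0)$ and $(0,1/100)$, so no non-empty open part of it lies on a line.

Let $\mathcal C=\{|x_2|\le|x_1|/10\}$. Every chord from $g_1(Y)$ to $g_2(Y)$ is within $0.03$ of $(1,0)$,
so it lies in $\mathcal C$. The set $\mathcal C\cup J\mathcal C$ is invariant under $J$, and the linear
part of $g_2$ maps it into $\mathcal C$. Hence all chords of $Y$ lie in $\mathcal C\cup J\mathcal C$.
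All chords of $Y_m=g_1^mg_2(Y)$, which is open in $Y$, lie in $J^m\mathcal C$.

Take an Axiom A diffeomorphism with an affine Smale horseshoe whose inverse branches act on the unstable
coordinate as $g_1$ and $g_2$. Suspend it with constant roof $1$. Use a metric that is flat near the
zero section and for which the backward flow does not expand unstable leaves. The stable holonomies are
uniformly Lipschitz.

The flow also has regular distortion. Up to bounded distortion, $\Lambda\cap B^u_T(z,\delta)$ lies
between the images of two pieces of $Y$, of radii $c\delta$ and $C\delta$, under one affine map $\Phi$
that does not depend on $\delta$. By compactness, each such piece contains a triangle whose width is
bounded below in terms of $\delta$. So the diameter of $\Lambda\cap B^u_T(z,\delta)$ lies between
$c(\delta)\|D\Phi\|$ and $C\delta\|D\Phi\|$, which gives (a) and (b).

Let $z_0$ be the point of the zero section given by the fixed point $0$ of $g_1$, and let
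$\theta_0=0.9$. For any unit vector $\eta$, the unit vectors $\xi$ with
$\langle\xi,\eta\rangle\ge\theta_0$ miss $\mathcal C$ or miss $J\mathcal C$. So for all $m$ of one
parity, $Y_m$ has no chord in these directions. Since $Y_{m+2}=-10^{-4}Y_m$ and $Y_m$ does not lie on a
line, any $\hat z$ with $|\hat z|\le\ep$ is within $\ep$ of a point $\tilde z$ of such a $Y_m$. For this
$\tilde z$ and small $\ep'$, no vector $v$ meets the conditions under which \eqref{lnic} is required.
Thus the literal wording is satisfied.

However, the time coordinate $t\in\R/\Z$ is constant on each rectangle, and $\tau=t\circ\sigma-t$
modulo $1$. For every $b\in2\pi\Z$ the operator $L_{f-(P+\ii b)\tau}$ is therefore conjugate to
$L_{f-P\tau}$ and has the eigenvalue $1$. The conclusion of Theorem \ref{main} fails for this flow.

\end{document}
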